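\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reel}{Re}

\begin{document}

\title[Exponential periods and toric Landau-Ginzburg models]
{Exponential periods and the toric case of a conjecture of Katzarkov-Kontsevich-Pantev}
\author{Claude}
\date{Autonomous unpublished manuscript}

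\begin{abstract}
We give a short proof of Sabbah's theorem that the Laurent polynomials mirror to a toric Fano manifold satisfy the equality $f^{p,q}=h^{p,q}$ of Katzarkov-Kontsevich-Pantev. Both sides are read off from one explicit basis of the twisted de~Rham cohomology. No mixed Hodge theory and no deformation argument are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Landau-Ginzburg Hodge numbers} of a regular function $f$ on a smooth variety $U$ were defined by Katzarkov, Kontsevich and Pantev \cite{KKP} as mirror counterparts of the Hodge numbers of a Fano manifold. One family of such numbers comes from the irregular Hodge filtration on the cohomology of $\rd+\rd f$ (cf.~\cite{Yu,ESY}). Another one records the Jordan blocks of the monodromy at infinity on $H^*(U,f^{-1}(t))$. Their equality is part of \cite[Conj.\,3.6]{KKP}, and was studied in \cite{LP,Harder,Shamoto}.

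For the Laurent polynomials mirror to a toric Fano manifold $X$, the equality is a theorem of Sabbah \cite{Sabbah}, the three-dimensional case being due to Shamoto \cite{Shamoto}. Sabbah's idea is to derive it from the Hard Lefschetz theorem for $c_1(X)$, by viewing the graded Jacobian ring of $f$ as the cohomology ring of $X$ (cf.~\cite{BCS}). The passage from this ring to the conjecture relies on the theory of the Brieskorn lattice of a tame function, on the equality of the Newton and Kashiwara-Malgrange filtrations, on the mixed Hodge structure carried by the graded pieces of the latter, and on \cite{SY}. It is carried out when all the coefficients of $f$ are equal to~$1$. The other coefficients are reached through the semicontinuity of the spectrum and a study of Gauss-Manin systems in families.

Wang \cite{Wang24} has removed this last step and has treated all simplicial polytopes, while keeping the mixed Hodge structure. More recently, Qin and Zhang \cite{QZ} have expressed irregular Hodge numbers in general as limit Hodge numbers, and Wang \cite{Wang26} has computed the latter, together with the Jordan blocks, for nondegenerate Laurent polynomials by means of motivic nearby cycles.

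The purpose of this note is to show that Sabbah's theorem follows from a direct computation, in which Hodge theory enters only through the Hard Lefschetz theorem on $X$. Write $f=\sum_va_vx^v$. Given a polynomial $Q$ in the toric divisors of $X$, we replace each divisor with the operator $a_v\partial_{a_v}$ and apply the result to $e^{\tau f}$. A homogeneous basis of $H^*(X)$ becomes in this way a basis of the cohomology of $\rd+\tau\rd f$. Its degrees give the irregular Hodge numbers. Its periods satisfy a differential system in $\tau$ with a simple pole at $\tau=0$, whose residue is \emph{exactly} the matrix of $c_1(X)$, and this gives the monodromy.

Several ingredients of this computation are borrowed. The use of Hard Lefschetz is Sabbah's. The argument by leading terms goes back to Kouchnirenko \cite{Kouchnirenko} and Adolphson-Sperber \cite{AS}. Differentiating with respect to the coefficients is the usual way of relating exponential integrals to hypergeometric systems and to toric quantum cohomology \cite{GKZ,Batyrev,Givental}. The description of the monodromy in Proposition~\ref{prop:monodromy} is known: it is contained in \cite{Wang24}, and it can also be extracted from the mirror isomorphisms of Iritani \cite{Iritani} and Reichelt-Sevenheck \cite{RS}. The logarithmic extension constructed in \cite{RS} is the closest antecedent of our differential system. What we contribute is the short route to both sides of the conjecture through Lemmas~\ref{lem:phi} and~\ref{lem:basis}.

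Section~\ref{sec:review} states the four standard results that we use. The proof occupies Section~\ref{sec:KKP}, and does not depend on any statement of \cite{Sabbah}.

\section{Twisted de Rham cohomology and face rings}\label{sec:review}

Let $P\subset\RR^n$ ($n\geq1$) be a convex polytope with set of vertices $V\subset\ZZ^n$ and with $0$ as an interior point. We set
\[
U=(\CC^*)^n,\qquad A=\CC[x_1^{\pm1},\dots,x_n^{\pm1}],\qquad
\omega=\frac{\rd x_1}{x_1}\wedge\dots\wedge\frac{\rd x_n}{x_n}.
\]
For $m\in\ZZ^n$, let $\deg m=\min\{\lambda\geq0\mid m\in\lambda P\}$, and let $A_r\subset A$ be the span of the monomials $x^m$ with $\deg m\leq r$. Let $f\in A$ have Newton polytope~$P$. For $\tau\in\CC^*$, we denote by $H^k_{\DR}(U,\rd+\tau\rd f)$ the cohomology of the complex of algebraic forms $(\Omega^\bullet(U),\rd+\tau\rd f\wedge)$. All homology and cohomology groups have complex coefficients.

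\begin{enumerate}
\item\label{enum:Yu}
\emph{The irregular Hodge filtration.}
Choose a smooth compactification $Y$ of $U$, with normal crossing boundary $D$, on which $f$ becomes a morphism to~$\PP^1$, with pole divisor $E$. For $\lambda\in\QQ$, the sheaves $\Omega^j_Y(\log D)(\lfloor(j-\lambda)E\rfloor)$, $j\geq\lambda$, form a complex for $\rd+\rd f$. The image of its hypercohomology in $H^k_{\DR}(U,\rd+\rd f)$ is by definition $F^\lambda$, and $\gr_F^\lambda=F^\lambda/F^{>\lambda}$.

Assume that $f$ is \emph{nondegenerate}: for each proper face of $P$, the sum of the terms of $f$ with exponent in this face has no critical point in $U$. Then $F^\bullet$ is the Newton filtration \cite[\S4, Th.\,4.6]{Yu}, that is,
\begin{equation}\label{eq:Yu}
F^\lambda H^n_{\DR}(U,\rd+\rd f)=\text{image of }A_{n-\lambda}\,\omega.
\end{equation}

\item\label{enum:periods}
\emph{Periods.}
This item holds for any nonconstant regular function on a smooth affine variety. Outside a large disc, $f$ is a locally trivial fibration. Hence, for $\tau\in\CC^*$ and $\rho\gg0$, we have
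\[
\cH_{k,\tau}:=H_k\bigl(U,\{\reel(\tau f)\leq-\rho\}\bigr)\simeq H_k\bigl(U,f^{-1}(-\rho/\tau)\bigr).
\]
These spaces form a local system $\cH_k$ on $\CC^*$, whose monodromy around $\tau=0$ is that of $H_k(U,f^{-1}(t))$ around $t=\infty$. A class $\gamma\in\cH_{k,\tau}$ is represented by an unbounded cycle along which $e^{\tau f}$ decays rapidly, and the de~Rham theorem in this setting says that
\[
\cH_{k,\tau}\times H^k_{\DR}(U,\rd+\tau\rd f)\longrightarrow\CC,\qquad
(\gamma,[\eta])\longmapsto\int_\gamma e^{\tau f}\eta
\]
is a perfect pairing. If $\gamma$ is a local section of $\cH_k$, the integral is holomorphic in $\tau$ and can be differentiated under the integral sign. We refer to \cite{Pham} and \cite[\S\S2--3]{HR}, and to \cite{MH} for the agreement of their definitions of the homology.

\item\label{enum:Fuchs}
\emph{Simple poles.}
Let $B(\tau)$ be a square matrix of polynomials such that no two eigenvalues of $B(0)$ differ by a nonzero integer. Near $\tau=0$, the system $\tau u'=B(\tau)u$ has a fundamental matrix $M(\tau)\tau^{B(0)}$ with $M$ holomorphic and $M(0)=\mathrm{Id}$ \cite[Chap.\,4, Th.\,4.1]{CL}. Its monodromy is thus conjugate to $\exp(2\pi iB(0))$. This applies in particular if $B(0)$ is nilpotent.

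\item\label{enum:toric}
\emph{The face ring.}
Assume that $P$ is a \emph{smooth Fano polytope}: the vertices of each facet form a basis of $\ZZ^n$. The cones over the proper faces of $P$ then form the fan of a toric Fano manifold $X$. Let $S=\CC[z_v\mid v\in V]$, graded by $\deg z_v=1$. Let $I\subset S$ be the ideal spanned by the monomials $z^\alpha$ whose support $\{v\mid\alpha_v\neq0\}$ is contained in no facet. Writing $v=(v_1,\dots,v_n)$, we set
\[
\ell_i=\sum_{v\in V}v_iz_v\quad(1\leq i\leq n),\qquad \ell_0=\sum_{v\in V}z_v.
\]
\begin{enumerate}
\item\label{enum:JD}
There is an isomorphism of graded rings
\[
S/(I,\ell_1,\dots,\ell_n)\simeq H^{2*}(X)
\]
which sends $\ell_0$ to $c_1(X)$ (\cite[Th.\,10.8]{Danilov}, \cite[Chap.\,5]{Fulton}).
\item\label{enum:CM}
The ring $S/I$ is Cohen-Macaulay of dimension $n$ \cite[\S\S5.1--5.2]{BH}. In view of \eqref{enum:JD}, it is a free graded $\CC[\ell_1,\dots,\ell_n]$-module.
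\item\label{enum:HL}
Since $c_1(X)$ is ample, $c_1(X)^j:H^{n-j}(X)\to H^{n+j}(X)$ is bijective for every $j\geq0$ (Hard Lefschetz).
\end{enumerate}
\end{enumerate}

\section{On the toric case of the conjecture}\label{sec:KKP}

\subsection{The equality to be proved}
From now on, $P$ is a smooth Fano polytope (it is the polytope $\Delta^*$ of \cite{Sabbah}), and
\[
f=\sum_{v\in V}a_vx^v,\qquad (a_v)\in(\CC^*)^V\text{ arbitrary}.
\]
Following \cite{Sabbah}, we write $h^{p,q}(f)=\dim\gr^p_FH^{p+q}_{\DR}(U,\rd+\rd f)$ for the numbers called $f^{p,q}$ in \cite{KKP}.

We will see that the monodromy of $H^k(U,f^{-1}(t))$, $|t|\gg0$, around $t=\infty$ is unipotent. Let $\rN$ be its logarithm and let $W_\bullet$ be the monodromy filtration centered at $k$. It is the unique finite increasing filtration such that $\rN W_j\subset W_{j-2}$ for all $j$ and $\rN^j:\gr^W_{k+j}\to\gr^W_{k-j}$ is bijective for all $j\geq0$. The part ``$f^{p,q}=h^{p,q}$'' of \cite[Conj.\,3.6]{KKP} is the equality
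\begin{equation}\label{eq:KKP}
h^{p,q}(f)=\dim\gr^W_{2p}H^{p+q}(U,f^{-1}(t))\quad\text{for all }p,q.
\end{equation}

\subsection{The irregular Hodge numbers}
Let $\tau$ be a variable, and consider
\[
R=\bigoplus_{m\in\ZZ^n}\CC[\tau]\cdot\tau^{\deg m}x^m.
\]
We set $y_v=\tau a_vx^v$.

\begin{lemma}\label{lem:R}
The space $R$ is a subring of $A[\tau]$, graded by the degree in $\tau$, and $Q\mapsto Q(y)$ induces a graded isomorphism $S/I\simeq R/\tau R$.
\end{lemma}

\begin{proof}
Let $\alpha\in\NN^V$ and $m=\sum\alpha_vv$. If $\alpha\neq0$, the barycenter $m/|\alpha|$ belongs to $P$, and it lies on the boundary if and only if the support of $\alpha$ is contained in a facet. So $\deg m\leq|\alpha|$, with equality if and only if $z^\alpha\notin I$; this also holds for $\alpha=0$. Since the fan is complete and smooth, each $m\in\ZZ^n$ is obtained from exactly one $\alpha$ with $z^\alpha\notin I$.

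In particular, $\deg$ takes integral values. It is subadditive by convexity of~$P$, so $R$ is a graded subring of $A[\tau]$. Lastly, $y^\alpha$ is a nonzero constant times $\tau^{|\alpha|}x^m$. Therefore $y^\alpha\in\tau R$ if $z^\alpha\in I$, and the remaining $y^\alpha$ are, up to nonzero constants, the elements of the basis $(\tau^{\deg m}x^m)_m$ of $R/\tau R$.
\end{proof}

The ring $R$ is stable under the operators
\begin{align*}
\nabla_i&=e^{-\tau f}\circ x_i\partial_{x_i}\circ e^{\tau f}=x_i\partial_{x_i}+\ell_i(y)\qquad(1\leq i\leq n),\\
\nabla_0&=e^{-\tau f}\circ\tau\partial_\tau\circ e^{\tau f}=\tau\partial_\tau+\ell_0(y),
\end{align*}
and $\tau,\nabla_1,\dots,\nabla_n$ commute with each other. For $Q\in S$, we set
\[
\varphi(Q)=e^{-\tau f}\,Q(a\partial_a)\,e^{\tau f}.
\]
Here $Q(a\partial_a)$ is obtained by substituting $a_v\partial_{a_v}$ for $z_v$. The $a_v$ are regarded as variables while differentiating, and are then given their fixed values.

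\begin{lemma}\label{lem:phi}
The linear map $\varphi$ takes values in $R$ and satisfies:
\begin{enumerate}
\item[(i)] if $Q$ is homogeneous of degree $d$, then $\varphi(Q)-Q(y)$ has degree $<d$;
\item[(ii)] $\varphi(I)\subset\tau R$;
\item[(iii)] $\varphi(\ell_iQ)=\nabla_i\varphi(Q)$ for all $Q\in S$ and $0\leq i\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $e^{\tau f}=\prod_ve^{y_v}$, we have $\varphi(z^\alpha)=\prod_vT_{\alpha_v}(y_v)$, where $T_0=1$ and $T_{k+1}(s)=s\bigl(T_k(s)+T_k'(s)\bigr)$. The polynomial $T_k$ is monic of degree $k$, which gives the first assertion and (i). It is divisible by $s$ if $k\geq1$. Hence $\varphi(z^\alpha)$ is a multiple in $R$ of $\prod_{\alpha_v\neq0}y_v$, and this product lies in $\tau R$ if $z^\alpha\in I$, by Lemma~\ref{lem:R}. This gives (ii). For (iii), start from
\[
\ell_0(a\partial_a)e^{\tau f}=\tau\partial_\tau e^{\tau f},\qquad
\ell_i(a\partial_a)e^{\tau f}=x_i\partial_{x_i}e^{\tau f}\quad(1\leq i\leq n),
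\]
and apply $Q(a\partial_a)$, which commutes with $\tau\partial_\tau$ and $x_i\partial_{x_i}$.
\end{proof}

Let us choose homogeneous polynomials $Q_1,\dots,Q_\mu\in S$, of degrees $d_1,\dots,d_\mu$, whose classes form a basis of $H^{2*}(X)$, and let us set
\[
g_j=\varphi(Q_j)\in R.
\]
For $\beta\in\NN^n$, we write $\ell^\beta=\ell_1^{\beta_1}\cdots\ell_n^{\beta_n}$ and $\nabla^\beta=\nabla_1^{\beta_1}\cdots\nabla_n^{\beta_n}$.

\begin{lemma}\label{lem:basis}
For each $r$, the elements $\tau^k\nabla^\beta g_j$ with $k\in\NN$, $\beta\in\NN^n$ and $k+|\beta|+d_j\leq r$ form a $\CC$-basis of the part $R_{\leq r}$ of $R$ of degree $\leq r$. In particular, $R$ is a free module over the polynomial ring $\CC[\tau,\nabla_1,\dots,\nabla_n]$, with basis $g_1,\dots,g_\mu$.
\end{lemma}

\begin{proof}
By Section~\ref{sec:review}\eqref{enum:JD}, \eqref{enum:CM} and the graded Nakayama lemma, the $\ell^\beta Q_j$ form a $\CC$-basis of $S/I$. Multiplication by $\tau$ on $R$ is injective and has degree one, so Lemma~\ref{lem:R} shows, by induction on the degree, that the $\tau^k(\ell^\beta Q_j)(y)$ form a homogeneous basis of $R$. By Lemma~\ref{lem:phi}(iii) and (i),
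\[
\tau^k\nabla^\beta g_j=\tau^k\varphi(\ell^\beta Q_j)=\tau^k(\ell^\beta Q_j)(y)+\text{terms of lower degree}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Hodge}
Let $\tau_o\in\CC^*$. Then $H^k_{\DR}(U,\rd+\tau_o\rd f)$ vanishes for $k\neq n$, and the classes of the forms $g_j(\tau_o)\,\omega$ are a basis of it for $k=n$. For $\tau_o=1$, the filtration $F^\bullet$ jumps only at integers, and
\[
h^{p,n-p}(f)=\dim H^{2(n-p)}(X).
\]
\end{proposition}

\begin{proof}
By the definition of $R$, setting $\tau=\tau_o$ identifies $R/(\tau-\tau_o)R$ with $A$ and maps $R_{\leq r}$ onto $A_r$. By Lemma~\ref{lem:basis}, $A$ is thus a free $\CC[\nabla_1,\dots,\nabla_n]$-module with basis $(g_j(\tau_o))_j$. In the frame $(\rd x_i/x_i)_i$, the complex $(\Omega^\bullet(U),\rd+\tau_o\rd f\wedge)$ is the Koszul complex of $\nabla_1,\dots,\nabla_n$ on $A$. It is therefore a direct sum of $\mu$ copies of the Koszul complex of the variables of a polynomial ring, and the first assertion follows.

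The same lemma shows that the image of $A_r\,\omega$ in $H^n_{\DR}$ is spanned by the classes of the $g_j(\tau_o)\,\omega$ with $d_j\leq r$. Moreover, $f$ is nondegenerate: at a critical point of the part of $f$ supported on a proper face $\sigma$, we would have $\sum_{v\in V\cap\sigma}(a_vx^v)\,v=0$, whereas the vertices of $\sigma$ are linearly independent. We conclude from \eqref{eq:Yu} that $\dim\gr_F^\lambda H^n_{\DR}(U,\rd+\rd f)=\#\{j\mid d_j=n-\lambda\}$.
\end{proof}

\subsection{The monodromy at infinity}

\begin{proposition}\label{prop:monodromy}
For $|t|\gg0$, the space $H^k(U,f^{-1}(t))$ vanishes if $k\neq n$. For $k=n$, the monodromy around $t=\infty$ is unipotent, and there is a linear isomorphism $H^n(U,f^{-1}(t))\simeq H^{2*}(X)$ under which $\rN$ becomes the product with $c_1(X)$.
\end{proposition}

\begin{proof}
The vanishing follows from Proposition~\ref{prop:Hodge} and the duality of Section~\ref{sec:review}\eqref{enum:periods}. Let $C$ be the nilpotent matrix which expresses the product with $c_1(X)$:
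\[
\ell_0Q_j\equiv\sum_kC_{jk}Q_k\mod I+\ell_1S+\dots+\ell_nS.
\]
We apply $\varphi$ and set $R'=\nabla_1R+\dots+\nabla_nR$. Lemma~\ref{lem:phi}(ii) and (iii) give
\[
\nabla_0g_j\equiv\sum_kC_{jk}g_k\mod\tau R+R'.
\]
By Lemma~\ref{lem:basis}, we have $\tau R\subset\sum_k\tau\CC[\tau]g_k+R'$. Hence there is a matrix of polynomials $B(\tau)$ such that
\begin{equation}\label{eq:B}
\nabla_0g_j\equiv\sum_kB_{jk}(\tau)g_k\mod R',\qquad B(0)=C.
\end{equation}

To a local section $\gamma$ of $\cH_n$ we attach the column vector $u$ with entries $u_j(\tau)=\int_\gamma e^{\tau f}g_j\,\omega$. We have $\tau u_j'=\int_\gamma e^{\tau f}(\nabla_0g_j)\,\omega$. The forms in $R'\omega$ are exact for $\rd+\tau\rd f$, so their periods vanish, and \eqref{eq:B} yields
\[
\tau u'=B(\tau)u.
\]
For every $\tau_o\neq0$, the map $\gamma\mapsto u(\tau_o)\in\CC^\mu$ is bijective, because the period pairing is perfect and the $g_j(\tau_o)\,\omega$ form a basis of the cohomology. So $\gamma\mapsto u$ identifies $\cH_n$ with the local system of solutions of this system. By Section~\ref{sec:review}\eqref{enum:Fuchs}, the monodromy of $H_n(U,f^{-1}(t))$ around $t=\infty$ is conjugate to $\exp(2\pi iC)$. Since a nilpotent matrix is conjugate to its transpose and to all its nonzero multiples, the statement for the dual space follows.
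\end{proof}

Sabbah's theorem is obtained by putting the two propositions together.

\begin{theorem}[Sabbah]\label{th:main}
Let $P$ be a smooth Fano polytope with set of vertices~$V$. For every $(a_v)\in(\CC^*)^V$, the Laurent polynomial $f=\sum_{v\in V}a_vx^v$ satisfies \eqref{eq:KKP}. More precisely, both sides are equal to $\dim H^{2q}(X)$ if $p+q=n$, and to $0$ otherwise.
\end{theorem}

\begin{proof}
Both sides vanish if $p+q\neq n$, by Propositions~\ref{prop:Hodge} and~\ref{prop:monodromy}. On $H^{2*}(X)$, consider the filtration
\[
W_{2p}=W_{2p+1}=\bigoplus_{k\geq n-p}H^{2k}(X).
\]
The product with $c_1(X)$ sends $W_j$ to $W_{j-2}$. For $j\geq0$, its $j$th power $\gr^W_{n+j}\to\gr^W_{n-j}$ is the bijection $H^{n-j}(X)\to H^{n+j}(X)$ of Section~\ref{sec:review}\eqref{enum:HL} if $n+j$ is even, and both spaces are zero otherwise. So $W_\bullet$ is the monodromy filtration of $c_1(X)$ centered at $n$. Propositions~\ref{prop:monodromy} and~\ref{prop:Hodge} now give
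\[
\dim\gr^W_{2p}H^n(U,f^{-1}(t))=\dim H^{2(n-p)}(X)=h^{p,n-p}(f).\qedhere
\]
\end{proof}

\begin{remark}
The elements $Q_j(y)$ could replace the $g_j$ in Proposition~\ref{prop:Hodge}. In that basis, however, the residue is the sum of $C$ and of terms which do not raise the degree, and such terms could a priori change the Jordan type. In the same way, the Jacobian ring only shows the operator induced by $\rN$ on a graded space, and mixed Hodge theory serves in \cite{Sabbah,Wang24} to go back to $\rN$ itself. The lower order terms of $\varphi(Q_j)$ make this step unnecessary.

For example, let $f=x+1/x$, so that $X=\PP^1$, and take $Q_1=1$, $Q_2=\ell_0$. Then $g_1=1$, $g_2=\nabla_0g_1=\tau f$ and $\nabla_0g_2=4\tau^2g_1+\nabla_1^2g_1$. We find the Bessel system, with $B(\tau)=\left(\begin{smallmatrix}0&1\\4\tau^2&0\end{smallmatrix}\right)$.
\end{remark}

\begin{remark}
The comparison results \eqref{enum:Yu} and \eqref{enum:periods} of Section~\ref{sec:review} only translate the two sides of \eqref{eq:KKP} in terms of differential forms on $U$. They apply equally to the Laurent polynomials attached to reflexive simplices, for which \eqref{eq:KKP} can fail (cf.~\cite[\S4.2]{Douai}). The smoothness of $P$ enters our computation through Lemma~\ref{lem:R}, which ensures that $R/\tau R$ is generated by the $y_v$.
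\end{remark}

\end{document}
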